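\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\osc}{osc}
\newcommand{\VM}{\mathrm{V}_M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Weighted integral of scalar curvature]{Weighted integral of scalar curvature on manifolds with arbitrary volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every complete non-compact three-manifold with non-negative Ricci curvature, we show that the asymptotic integral of scalar curvature, weighted by the gradient of a Green function, exists and equals $8\pi[\chi(M)-\VM]$, where $\VM$ is the asymptotic volume ratio. Neither non-parabolicity nor maximal volume growth is assumed. In higher dimensions we determine the least power of the weight for which the corresponding integral is always bounded.
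\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete, connected, non-compact Riemannian manifold with $Rc\geq0$ and scalar curvature $R$. Fix $p\in M$, write $B_r=B_r(p)$, and denote volume by $|\cdot|$. The \textbf{asymptotic volume ratio} is $\VM=\lim_{r\to\infty}|B_r|/(\omega_nr^n)$, where $\omega_n$ is the volume of the Euclidean unit ball. For $n=2$, the inequality of Cohn-Vossen \cite{CV} can be sharpened to an identity (see \cite{Shi}):
\[
\int_MR=4\pi\big[\chi(M)-\VM\big].
\]

For $n\geq3$, Yau \cite[Problem 9]{Yau} asked whether $r^{2-n}\int_{B_r}R$ stays bounded. Counterexamples with $\VM=0$ were found by Hao and Zhu \cite{HZ}, Xu \cite{XuC} and Cheng \cite{Cheng}. When $\VM>0$ the answer is yes, by the work of Xu \cite{XuN} and of Hu, Huang and Liu \cite{HHL}.

In dimension three, a weighted form of the bound holds even when $\VM=0$. Suppose that $M^n$ is \textbf{non-parabolic}, with minimal positive Green function $G$, and set $b=[n(n-2)\omega_nG(p,\cdot)]^{1/(2-n)}$. Using the monotonicity formulas of Colding and Minicozzi \cite{CM}, Xu \cite{Xu} proved for $n=3$ that
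\begin{equation}\label{eq:Xu}
\varlimsup_{r\to\infty}\frac1r\int_{b\leq r}R\,|\nabla b|\leq8\pi\big[1-\VM\big].
\end{equation}
Related estimates are in \cite{Zhu} and \cite{MW}. Chen, Xu and Zhang \cite[Theorem 1.5]{CXZ} showed that the limit exists, with equality in \eqref{eq:Xu}, provided that $\VM>0$. This leaves out exactly the volume growth under which Yau's bound can fail.

\begin{question}
Does equality hold in \eqref{eq:Xu} when $\VM=0$? Is there a corresponding identity on parabolic manifolds?
\end{question}

We answer both parts affirmatively. If $M$ is non-parabolic, put $u=-n\omega_nG(p,\cdot)$ and $T=0$, so that $b=-1/u$ when $n=3$. If $M$ is parabolic, let $u$ be any solution of $\Delta u=n\omega_n\delta_p$ which tends to $+\infty$ at infinity, and put $T=\infty$ and $b=\max\{u,0\}$. Such a function, an Evans--Selberg potential, always exists.

\begin{theorem}\label{thm:main}
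Let $M^3$ be complete and non-compact with $Rc\geq0$. Then
\[
\lim_{r\to\infty}\frac1r\int_{b\leq r}R\,|\nabla b|=8\pi\big[\chi(M)-\VM\big].
\]
If $M$ is non-parabolic, then $\chi(M)=1$, so \eqref{eq:Xu} is always an equality. If $M$ is parabolic, then $\int_{b\leq r}R|\nabla b|-8\pi\chi(M)r$ has a finite limit as $r\to\infty$.
\end{theorem}

The main case is $M\cong\R^3$, where we prove a quantitative statement about the level sets $\Sigma_t=\{u=t\}$. Let $m(r)=\max_{\overline{B}_r}u$.

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ with the following property. For every complete metric on $\R^3$ with $Rc\geq0$, and all sufficiently large $r$,
\[
\big|\{t\in(m(r),T):\Sigma_t\text{ is not a smooth sphere}\}\big|+\int_{m(r)}^T\Big|\int_{\Sigma_t}R-8\pi\Big|\,dt\leq\frac Cr .
\]
\end{theorem}

The order $1/r$ is optimal. For $ds^2+f(s)^2g_{S^2}$, with $f$ concave and equal to a multiple of $s^a$, $0<a\leq1$, for large $s$, the integral equals $8\pi a|2-3a|/r$.

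If $M^3$ is non-parabolic and $\VM=0$, then $|\nabla b|\to0$ at infinity \cite[Lemma 2.2]{Xu}. So by Theorem \ref{thm:main}, replacing $|\nabla b|$ with any lower power makes the limit infinite. In higher dimensions the critical power is $2n-4$, twice what the case $n=3$ suggests.

\begin{theorem}\label{thm:high}
Let $n\geq4$. If $M^n$ is complete and non-parabolic with $Rc\geq0$, then
\[
r^{2-n}\int_{b\leq r}R\,|\nabla b|^{2n-4}\leq C(n)\big[1-\VM\big]\qquad\text{for all }r>0.
\]
There is a complete non-parabolic metric on $\R^n$ with $Rc\geq0$ for which $r^{2-n}\int_{b\leq r}R|\nabla b|^{\alpha}\to\infty$ whenever $0\leq\alpha<2n-4$.
\end{theorem}

The upper bound here is deduced from \cite{HHL}. We do not determine the best constant $C(n)$.

As in \cite{Xu}, the Gauss equation reduces Theorem \ref{thm:main} to a question about $\chi(\Sigma_t)$. When $\VM>0$, the sign of $R$ rules out tori. When $\VM=0$ it does not, as the end of $\R^2\times S^1$ shows, and a global argument is needed. In Section \ref{sec:link} we show that, at large scales in a collapsed $\R^3$, loops on well separated level sets are unlinked. In Section \ref{sec:three} we show that a typical toroidal level would produce such a linked pair.

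\section{Estimates for the Green function and its level sets}

We write $\rho=d(p,\cdot)$ and $\kappa(r)=r^2/|B_r|$. The letters $c,C$ denote positive constants which depend only on $n$ unless otherwise stated, and $\asymp$ means comparable up to such constants. We use the standard consequences of $Rc\geq0$ freely. These are volume comparison, the Cheng--Yau gradient estimate, the Poincar\'e, Sobolev, mean value and weak Harnack inequalities (see \cite{SC}), and the segment inequality and cutoff functions of \cite{CC}. None of their constants involves a lower volume bound.

We first recall why $u$ exists in the parabolic case. Outside a compact set there is a harmonic function tending to $+\infty$ \cite{HN}. Normalize its flux to be $n\omega_n$ and glue it to a local fundamental solution at $p$. The result has Laplacian $n\omega_n\delta_p+f$, where $f\in C_c^\infty$ and $\int f=0$. Solve the Neumann problems $\Delta v_j=f$ on an exhaustion, with mean zero on a fixed domain containing the support of $f$. The Poincar\'e inequality there, elliptic estimates and the maximum principle bound the $v_j$ uniformly. Subtracting a limit of the $v_j$ gives $u$.

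In both cases $u:M\setminus\{p\}\to(-\infty,T)$ is proper, since $G\to0$ at infinity \cite{LY}, and $\int_{\Sigma_t}|\nabla u|=n\omega_n$ for regular $t$. We set $u(p)=-\infty$.

\begin{lemma}\label{lem:green}
Let $A_r=\overline B_{2r}\setminus B_r$. For all $r>0$,
\[
\osc_{A_r}u+r\sup_{A_r}|\nabla u|+r^2\Big(|B_r|^{-1}\int_{A_r}|\nabla^2u|^2\Big)^{1/2}\leq C\kappa(r),
\]
and $m(2r)-m(r)\asymp\kappa(r)$.
\end{lemma}

\begin{proof}
Let $a$ be a median of $u$ on $B_{4r}$. By the coarea formula, the truncations $\min\{(u-a)_\pm,\lambda\}$ have energy at most $n\omega_n\lambda$. Each vanishes on half of $B_{4r}$, so the Sobolev--Poincar\'e inequality gives
\[
|\{|u-a|\geq\lambda\}\cap B_{4r}|\leq C\big(\kappa(r)/\lambda\big)^{n/(n-2)}|B_{4r}|.
\]
Hence $\fint_{B_{4r}}|u-a|\leq C\kappa(r)$. The first assertion now follows from the mean value inequality, the gradient estimate, and the Bochner formula with a cutoff. In particular $m(2r)-m(r)\leq C\kappa(r)$.

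The function $m(2r)-u$ is non-negative and superharmonic on $B_{2r}$. Testing $\Delta u=n\omega_n\delta_p$ against a cutoff in $B_r$, and using the weak Harnack inequality, we get
\[
n\omega_n\leq Cr^{-2}\int_{B_r}(m(2r)-u)\leq C\kappa(r)^{-1}\big(m(2r)-m(r)\big).\qedhere
\]
\end{proof}

From here through the proof of Theorem \ref{thm:rate}, $M$ is diffeomorphic to $\R^3$. We use the \emph{unicoherence} of $\R^3$: if it is the union of two closed connected sets, then their intersection is connected.

By the maximum principle, every component of $\{u<t\}$ contains $p$, and $\{u>t\}$ has no bounded component. So both sets are connected, and each regular level $\Sigma_t$ is a connected closed orientable surface. Let $\nu$, $\Pi$, $H$, $K$ be its unit normal, second fundamental form, mean curvature and Gaussian curvature, and let $\nabla^T$ be the tangential gradient. Put
\[
e=|\Pi|^2+\big|\nabla^T\log|\nabla u|\big|^2+Rc(\nu,\nu),\qquad\mathcal E(t)=\int_{\Sigma_t}e .
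\]
The next lemma uses the Bochner formula on level sets, as in \cite{Xu} and \cite{St}.

\begin{lemma}\label{lem:energy}
We have $\int_{m(r)}^T\mathcal E\,dt\leq C/r$ for all $r>0$. For regular $t$,
\begin{equation}\label{eq:GB}
\Big|\int_{\Sigma_t}R-4\pi\chi(\Sigma_t)\Big|\leq2\mathcal E(t).
\end{equation}
If $\mathcal E(t)\leq1$ and $\Sigma_t$ is not a sphere, then it is a torus with $\int_{\Sigma_t}K^+\leq1$.
\end{lemma}

\begin{proof}
By the Bochner formula, $(|\nabla u|^2+\epsilon)^{1/2}$ is subharmonic away from $p$. As $\epsilon\to0$, its Laplacian tends to $e|\nabla u|$ wherever $\nabla u\neq0$. A cutoff, Fatou's lemma and Lemma \ref{lem:green} give $\int_{A_s}e|\nabla u|\leq Cs^{-3}|B_s|\kappa(s)=C/s$. Summing over $s=2^jr$ and using the coarea formula proves the first claim.

The Gauss equation reads
\begin{equation}\label{eq:Gauss}
R=2K+2Rc(\nu,\nu)+|\Pi|^2-H^2 .
\end{equation}
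Thus $|R-2K|\leq2e$, which gives \eqref{eq:GB} and $\int K^-\leq\mathcal E(t)$. The last claim follows from the Gauss--Bonnet theorem.
\end{proof}

Next we show that most level sets stay at one scale.

\begin{lemma}\label{lem:confine}
For every $\delta>0$ there is $L=L(\delta)$ such that, for all $r>0$,
\[
\big|\{t\leq m(r):\Sigma_t\not\subset B_{Lr}\}\big|\leq\delta\kappa(r).
\]
\end{lemma}

\begin{proof}
Let $W$ be a component of $M\setminus\overline B_s$, and let $W'\supset W$ be the corresponding component of $M\setminus\overline B_{s/2}$. By unicoherence, $\partial W$ is connected. It is covered by a bounded number of balls of radius $s/8$, and its $s/2$-neighborhood lies in $W'$. So there is an absolute $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:Harnack}
\inf_{\partial W}f\geq(1-\vartheta)\sup_{\partial W}f\qquad\text{for harmonic }f\geq0\text{ on }W'.
\end{equation}

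Let $W_s$ be the unbounded component, and put $a(s)=\inf_{W_s}u=\min_{\partial W_s}u$. For $s\geq r$, the maximum principle gives $\max_{\partial W_s}u\geq m(r)$. Applying \eqref{eq:Harnack} to $u-a(s/2)$, we get $m(r)-a(s)\leq\vartheta(m(r)-a(s/2))$. Hence $u\geq m(r)-C\vartheta^k\kappa(r)$ on $W_s$ when $s=2^kr$.

If instead $W'$ is bounded, then \eqref{eq:Harnack} gives $\osc_Wu\leq\vartheta\osc_{W'}u$. Let $s=2^kr$. A point outside $W_s\cup B_{2^{l+1}s}$ therefore lies in a component of $M\setminus\overline B_{2^ls}$ on which $u$ oscillates by at most $C\vartheta^l\kappa(s)\leq C\vartheta^l4^k\kappa(r)$. Each such component contains a ball of radius $2^ls$ centered at distance $2^{l+1}s$ from $p$, so there are at most $C$ of them.

With $L=2^{k+l+1}$, the set in question thus has measure at most $C(\vartheta^k+4^k\vartheta^l)\kappa(r)$. Choose $k$ large, and then $l$ large.
\end{proof}

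\section{Linked loops under volume collapse}\label{sec:link}

We denote the linking number in $M\cong\R^3$ by $\lk$. We often use the following fact: in a length space, a loop in $B_s(x)$ is freely homotopic there to a product of loops based at $x$, each of length less than $2s$.

Let $U\subset M$ be open and connected, and let $\varphi:H_1(U;\Z)\to\Z$ be a homomorphism. Let $\hat U$ be the associated Riemannian cover, and write $\hat B_s(x)$ for the ball about a lift of $x$. Define $N_\varphi(x,s)$ to be the number of values of $\varphi$ on loops based at $x$ of length less than $2s$. The following counting argument is standard; compare \cite{An} and the covering lemma of \cite{KW}.

\begin{lemma}\label{lem:cover}
If $B_{10s}(x)\subset U$ and $f\geq0$, then
\[
|\hat B_s(x)|\leq N_\varphi(x,s)|B_s(x)|\leq27|\hat B_s(x)|,\qquad\fint_{\hat B_s(x)}f\leq27\fint_{B_s(x)}f .
\]
If $X$ is connected, $\diam X\leq Ls$, and $B_{10s}(x)\subset U$ for all $x\in X$, then $N_\varphi(x,s)\leq C(L)N_\varphi(y,s)$ for all $x,y\in X$.
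\end{lemma}

\begin{proof}
Lift a segment from $y\in B_s(x)$ to $x$. This shows that $y$ has at most $N_\varphi(x,s)$ lifts in $\hat B_s(x)$, and at least that many in $\hat B_{3s}(x)$. Volume comparison in $\hat U$ gives the displayed inequalities. Volume comparison in $U$ and $\hat U$ then gives $N_\varphi(x,s)\leq CN_\varphi(y,s)$ when $d(x,y)\leq s$. Any two points of $X$ are joined by at most $C(L)$ such steps within $X$.
\end{proof}

\begin{prop}\label{prop:link}
For every $\eta\in(0,1)$ there is $\theta(\eta)>0$ with the following property. If $\VM<\theta(\eta)$, there is $d_0=d_0(M,p,\eta)$ such that $\lk(\gamma,\mu)=0$ for all loops $\gamma\subset A$ and $\mu\subset Z$, whenever $A\ni p$ is compact and connected, $Z$ is closed, connected and unbounded, and
\[
\dist(A,Z)\geq\max\{d_0,\eta\diam A\}.
\]
\end{prop}

\begin{proof}
Here $c,C$ may depend on $\eta$. Choose $r_0$ with $|B_{r_0}|<\theta\omega_3r_0^3$. Then choose $d_0\geq100r_0$ such that every loop in $B_{r_0}$ contracts in $B_{d_0}$.

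Suppose that $\lk(\gamma,\mu)\neq0$, and keep $A$ and $\gamma$ fixed. Since $\gamma$ bounds a compact chain, $\dist(A,Z)$ is bounded over all such pairs $(Z,\mu)$. So it is enough to construct a new pair at least twice as far from $A$. Rescale so that $\dist(A,Z)=1$, and put $s=1/100$.

\emph{Step 1. A volume bound.} Let $U=\{\dist(\cdot,A)<1\}$, $X=\{\dist(\cdot,A)\leq3/4\}$ and $\varphi=\lk(\cdot,\mu)$. Since $\varphi$ vanishes on $B_{r_0}$, this ball lifts isometrically to $\hat U$. Volume comparison gives $|\hat B_s(p)|\leq C\theta$. As $|U|\leq C|B_s|$, Lemma \ref{lem:cover} yields $N_\varphi(x,s)|U|\leq C\theta$ for all $x\in X$.

Let $\lambda>0$ be the minimum of $s$ and the infimal length of loops in $U$ which are based in $X$ and have $\varphi\neq0$. Taking powers of such a loop, we find $x\in X$ with $N_\varphi(x,s)\geq s/\lambda$. Hence
\begin{equation}\label{eq:volU}
|U|\leq C\theta\lambda .
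\end{equation}

\emph{Step 2. A short loop linking $\gamma$.} Take a smooth $2$-Lipschitz function $h$ within $1/100$ of $\dist(\cdot,A)$. By \eqref{eq:volU}, it has a regular value $a\in(1/3,1/2)$ with $\Area\{h=a\}\leq C\theta\lambda$. Let $W$ be the unbounded component of $\{h>a\}$, and put $D=M\setminus W$ and $S=\partial D$. Then $D$ is compact, contains $A$, and misses $Z$. Also $S\subset X$ and $\dist(W,A)>1/4$.

Let $\{x_j\}$ be a maximal $\lambda/8$-separated subset of $S$, for the distance of $M$. Let $h_j$ be smooth, $2$-Lipschitz and within $\lambda/100$ of $d(x_j,\cdot)$. Choose a regular value $a_j\in(\lambda/5,\lambda/3)$ of $h_j|_S$ such that $\Gamma_j=S\cap\{h_j=a_j\}$ has length at most $C\lambda^{-1}\Area(S\cap B_{\lambda/2}(x_j))$. These balls have bounded overlap, so $\Gamma=\bigcup\Gamma_j$ has length at most $C\theta$. Each component of $S\setminus\Gamma$ lies in some $B_{\lambda/2}(x_j)$. By the definition of $\lambda$, the class $\varphi$ vanishes on $S\setminus\Gamma$.

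Represent $\lk(\cdot,\mu)$ on $D$ by a smooth map $f:D\to\R/\Z$. On $S\setminus\Gamma$ it lifts to a real function. So after a homotopy, $f|_S=0$ outside an arbitrarily small neighborhood of $\Gamma$. A regular fiber of $f$ over a non-zero value is a surface whose intersection number with $\gamma$ is $\pm\varphi(\gamma)\neq0$. Hence one of its boundary components links $\gamma$. That component has diameter at most $C\theta$. Splitting it into based loops, we obtain a loop of length at most $C\theta$, based at some $x\in S$, on which $\psi=\lk(\gamma,\cdot)$ is non-zero.

\emph{Step 3. Moving the loop outward.} Regard $\psi$ as a class on the component of $M\setminus A$ containing $\overline W$. Taking powers of the loop, we get $N_\psi(x,s)\geq c/\theta$. Let $L=\eta^{-1}+4$. The closed connected sets $\overline W$ and $D\cup\overline B_L$ cover $M$, so their intersection $\overline W\cap\overline B_L$ is connected. It contains $x$, and it contains a boundary point $y$ of the unbounded component $W_L$ of $M\setminus\overline B_L$.

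By Lemma \ref{lem:cover}, $N_\psi(y,s)\geq c/\theta$, which exceeds $1$ if $\theta(\eta)$ is small. Thus there is a loop $\mu'$ at $y$, of length less than $2s$, with $\lk(\gamma,\mu')\neq0$. The set $Z'=\overline{W_L}\cup\mu'$ is closed, connected and unbounded, and $\dist(A,Z')>2$.
\end{proof}

By Lemma \ref{lem:green}, there is an absolute $c_0\in(0,1)$ such that $m(2r)-m(r)$ and $m(8r)-m(4r)$ are both at least $c_0\kappa(r)$.

\begin{prop}\label{prop:levels}
For every $\eta\in(0,c_0]$ there is $\theta_1(\eta)>0$ with the following property. If $\VM<\theta_1(\eta)$, $r$ is sufficiently large, and $t\in[m(r),m(4r)]$, then every loop in $\{u\leq t\}$ has linking number zero with every loop in $\{u\geq t+\eta\kappa(r)\}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:confine} at radius $8r$, there is a regular value $t'\in(t,t+\eta\kappa(r)/2)$ with $\Sigma_{t'}\subset B_{Lr}$, where $L=L(\eta)$. Let $A$ be the union of $\Sigma_{t'}$ and a shortest segment joining it to $p$. Let $Z=\{u\geq t+\eta\kappa(r)\}$.

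We have $A\subset\{u\leq t'\}$, and $|\nabla u|\leq C(\eta)\kappa(r)/r$ on $\{u\geq t'\}\cap B_{(L+1)r}$. Therefore $\dist(A,Z)\geq c(\eta)r$, and Proposition \ref{prop:link} applies to $A$ and $Z$. This suffices, because $H_1(\Sigma_{t'})\to H_1(\{u\leq t'\})$ is onto by the Mayer--Vietoris sequence.
\end{proof}

\section{Integral of the scalar curvature in dimension three}\label{sec:three}

The next proposition needs no assumption on $\VM$.

\begin{prop}\label{prop:tori}
There is an absolute $\eta\in(0,c_0]$ with the following property. For every $r>0$, and for all $t\in[m(2r),m(4r)]$ outside a set of measure $C/r$, either $\Sigma_t$ is a smooth sphere, or some loop in $\Sigma_t$ has non-zero linking number with a loop in $\{|u-t|\geq\eta\kappa(r)\}$.
\end{prop}

\begin{proof}
Replace $g$ by $r^{-2}g$ and $u$ by $ru$, so that $r=1$. Put $v=|B_1|=1/\kappa(1)$ and $w=vu$. By Lemma \ref{lem:green}, there is an absolute $L\geq1$ such that
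\begin{equation}\label{eq:w}
|\nabla w|\leq L\quad\text{on }B_{30}\setminus B_1,\qquad\int_{B_{30}\setminus B_1}|\nabla^2w|^2\leq Cv .
\end{equation}
Let $t\in[m(2),m(4)]$ be regular, so that $\Sigma_t$ misses $B_2$. The flux measure $d\Phi=|\nabla w|\,dA$ on $\Sigma_t$ satisfies
\begin{equation}\label{eq:flux}
\int\zeta\,d\Phi=\int_{u<t}\langle\nabla\zeta,\nabla w\rangle
\end{equation}
for Lipschitz $\zeta$ with compact support in $M\setminus\{p\}$. In particular $\Phi(B_{21})\leq Cv$, and $\Phi(B_{5s}(x))\leq C|B_s(x)|/s$ for $x\in\Sigma_t\cap B_{20}$ and $s\leq1/10$.

\emph{Step 1. Every regular level has many good points.} For a constant $\Lambda\geq1$, let $\mathcal G$ be the set of $x\in\Sigma_t\cap B_{20}$ such that
\begin{equation}\label{eq:good}
|\nabla w|(x)\geq\Lambda^{-1},\qquad s\fint_{B_s(x)}|\nabla^2w|^2\leq\Lambda\quad\text{for all }s\leq1/10 .
\end{equation}
We claim that $\Area(\mathcal G)\geq cv$ for a suitable absolute $\Lambda$.

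The function $f=(w-vt)_+$ satisfies $\Delta f=\Phi$ and vanishes on $B_2$. It is at least $c_0$ at some point of $\partial B_8$, and hence at least $c_0/2$ on a ball of radius $c$ in $B_{10}$. Test the equation with $\zeta^2/(f+a)$, where $0<a<c_0/2$ and $\zeta$ is a cutoff between $B_{10}$ and $B_{20}$. Together with the Poincar\'e inequality, this gives
\[
cv\log^2\frac{c_0}{2a}\leq\int_{B_{10}}|\nabla\log(f+a)|^2\leq\frac2a\Phi(B_{20})+Cv .
\]
Fixing $a$ small, we get $\Phi(B_{20})\geq cv$.

Let $k(y)$ equal $1$ for $y\leq\Lambda^{-1}$ and $0$ for $y\geq\Lambda^{-1/2}$, and be affine in $\log y$ in between. Apply \eqref{eq:flux} to $k(|\nabla w|)$ times a cutoff for $B_{20}\setminus B_2$. By \eqref{eq:w}, the first condition in \eqref{eq:good} fails on a set of flux at most $Cv(\Lambda^{-1/2}+1/\log\Lambda)$.

The set where the second condition fails is covered by the fivefold enlargements of disjoint balls $B_{s_j}(x_j)$ which violate it. Its flux is at most $C\sum|B_{s_j}(x_j)|/s_j\leq Cv/\Lambda$. So $\Phi(\mathcal G)\geq cv$ for large $\Lambda$, and the claim follows. We now fix $\Lambda$.

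\emph{Step 2. A short essential loop through a good point.} Away from $B_1$, define the continuous function
\[
q(x)=1+\sup_{0<s\leq1/10}\fint_{B_s(x)}|\nabla^2w| .
\]
The maximal theorem and \eqref{eq:w} give $\int_{B_{21}\setminus B_2}q^2|\nabla u|\leq C$. Let $\delta\leq1/(100\Lambda)$ be an absolute constant, to be fixed in Step 4, and let $\epsilon=\epsilon(\delta)$ be small. By the coarea formula and Lemma \ref{lem:energy}, outside a set of levels of measure $C/\epsilon$ we have
\[
\mathcal E(t)\leq1,\qquad\int_{\Sigma_t\cap B_{21}}q^2\leq\epsilon .
\]
Take such a level which is not a sphere. It is a torus with $\int K^+\leq1$. We claim that some $x_0\in\mathcal G$ lies on a loop $\sigma$ which is non-contractible in $\Sigma_t$ and satisfies
\begin{equation}\label{eq:short}
\int_\sigma q\,ds<2\delta .
\end{equation}

Suppose not. For $x\in\mathcal G$, let $D_\tau(x)$ be the ball in $\Sigma_t$ for the length element $q\,ds$. Then $D_\delta(x)\subset B_{21}$, and every loop in $D_\delta(x)$ contracts in $\Sigma_t$. Since $q\geq|\nabla^2w|$, we have $|\nabla w|\geq1/(2\Lambda)$ on $D_\delta(x)$.

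Any compact connected smooth domain in $D_\delta(x)$ lies in a disc of $\Sigma_t$ bounded by one of its boundary curves. By Huber's inequality \cite{Hu}, a disc with boundary length $\ell$ satisfies $\ell^2\geq2(2\pi-\int K^+)\Area$. The coarea formula therefore gives $\Area\{f\geq1\}\leq(\int|\nabla^Tf|)^2$ for Lipschitz $f\geq0$ with compact support in $D_\delta(x)$.

On $\Sigma_t\cap B_{21}$ consider the measure $\mathfrak m=v^{-1}\Phi+\epsilon^{-1}q^2dA$, whose total mass is at most $C$. For $4\tau\leq\delta$, take $f=1$ on $D_{2\tau}(x)$ and $f=0$ outside $D_{3\tau}(x)$, with $|\nabla^Tf|\leq q/\tau$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:iso}
\Area(D_{2\tau}(x))\leq\tau^{-2}\Area(D_{4\tau}(x))\int_{D_{4\tau}(x)}q^2\leq Cv\epsilon\,\tau^{-2}\mathfrak m(D_{4\tau}(x))^2 .
\end{equation}

We choose the radius as in Gromov's work on systoles \cite{Gr}. Let $\tau_x=4^{-j}\delta$, where $j\geq1$ is the first index with $\mathfrak m(D_{4\tau_x}(x))\leq64\,\mathfrak m(D_{\tau_x}(x))$. It exists, since otherwise $\mathfrak m(D_\tau(x))=O(\tau^3)$ as $\tau\to0$. By the minimality of $j$, we have $\mathfrak m(D_{4\tau_x}(x))\leq C(\tau_x/\delta)^3$. So \eqref{eq:iso} yields
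\[
\Area(D_{2\tau_x}(x))\leq Cv\epsilon\delta^{-2}\,\mathfrak m(D_{\tau_x}(x)).
\]
Select disjoint balls $D_{\tau_x}(x)$ greedily, in order of decreasing radius. Their doubles cover $\mathcal G$, so $\Area(\mathcal G)\leq Cv\epsilon\delta^{-2}$. For small $\epsilon(\delta)$ this contradicts Step 1, and the claim is proved.

\emph{Step 3. Estimates along the loop at all small scales.} Let $a_0=|\nabla w|(x_0)\geq\Lambda^{-1}$. By \eqref{eq:short}, $||\nabla w|-a_0|\leq2\delta$ on $\sigma$. We claim that
\begin{equation}\label{eq:affine}
s\fint_{B_s(y)}|\nabla^2w|+\fint_{B_s(y)}\big||\nabla w|-a_0\big|\leq C\sqrt\delta\qquad(y\in\sigma,\ s\leq\delta).
\end{equation}
For any $z\in\sigma\cap\overline B_s(y)$, volume comparison and the $L^1$ Poincar\'e inequality on concentric balls bound the left side by
\[
2\delta+C\sum_{j\geq0}s_j\fint_{B_{s_j}(z)}|\nabla^2w|,\qquad s_j=2^{1-j}s .
\]
If $s$ is at most the length of $\sigma$, then \eqref{eq:short} provides such a point $z$ with $sq(z)\leq2\delta$, and the sum is at most $C\delta$. Otherwise take $z=x_0$. Then the sum is at most $C\sqrt s$ by \eqref{eq:good}. This proves \eqref{eq:affine}.

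\emph{Step 4. Pushing the loop to a definite depth.} Choose a loop $\sigma^*$ on the torus $\Sigma_t$ whose intersection number with $\sigma$ is non-zero. The linking numbers of $\sigma^*$ with the two normal push-offs of $\sigma$ differ by this intersection number. So we can choose the sign in $f=\pm(w-vt)$ such that $\varphi=\lk(\cdot,\sigma^*)$ is non-zero on the push-off into $U=\{f>0\}$.

For a constant $\Lambda_1\geq4\Lambda$, call $h>0$ \emph{attained} if there is a loop $\gamma$ with
\[
\varphi(\gamma)\neq0,\qquad\gamma\subset\{f\geq h\}\cap\{\dist(\cdot,\sigma)\leq\Lambda_1h\}.
\]
All sufficiently small $h$ are attained, because $|\nabla f|\geq1/(2\Lambda)$ on $\sigma$. We will choose absolute constants $\beta$, $\Lambda_1$, $\delta$, in this order, such that $(1+\beta)h$ is attained whenever $h$ is attained and $(\Lambda_1+1)h\leq\delta$. Iteration then gives the proposition with $\eta=\min\{c_0,\delta/(\Lambda_1+1)\}$.

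Let $\gamma$ be a loop for such an $h$, and put $s=h/(100L)$. For $x\in\gamma$ we have $B_{100s}(x)\subset U$. By \eqref{eq:affine} at radius $(\Lambda_1+1)h$ and volume comparison,
\begin{equation}\label{eq:local}
s\fint_{B_{10s}(x)}|\nabla^2f|+\fint_{B_{s/2}(x)}\big||\nabla f|-a_0\big|\leq C(\Lambda_1)\sqrt\delta .
\end{equation}
For small $\delta$, this gives $\sup_{B_{s/2}(x)}|\nabla f|\geq1/(2\Lambda)$. Apply the gradient estimate and the Harnack inequality to $\sup_{B_s(x)}f-f$. We find a point $x'\in\overline B_s(x)$ with
\[
f(x')\geq f(x)+cs/\Lambda\geq(1+2\beta)h .
\]
Here $\beta\in(0,1)$ depends on neither $\Lambda_1$ nor $\delta$. Fix $\Lambda_1=\max\{4\Lambda,1/\beta\}$.

Divide $\gamma$ into arcs $[x_i,x_{i+1}]$ of length at most $s$, and join each $x_i$ to $x_i'$ by a segment. Lift the path $x_i'\to x_i\to x_{i+1}\to x_{i+1}'$ to the cover $\hat U$ associated with $\varphi$. Its endpoints $y_0,y_1$ lie within $2s$ of the lift of $x_i$. By Lemma \ref{lem:cover}, the Hessian bound in \eqref{eq:local} also holds on $\hat B_{10s}(x_i)$. The segment inequality in $\hat U$ gives points $z_0,z_1$ within $\beta s$ of $y_0,y_1$, joined by a minimizing geodesic along which $\int|\nabla^2f|\leq C(\Lambda_1,\beta)\sqrt\delta$. This geodesic lies in $\hat B_{6s}(x_i)$ and has length at most $6s$. Hence, along the broken geodesic $y_0\to z_0\to z_1\to y_1$,
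\[
f\geq(1+2\beta)h-L\beta s-C(\Lambda_1,\beta)s\sqrt\delta\geq(1+\beta)h,
\]
once $\delta$ is small enough.

The projections of these broken geodesics form a loop $\gamma'$. Each replacement preserves endpoints in $\hat U$, so $\varphi(\gamma')=\varphi(\gamma)$. Every point of $\gamma'$ is within $\Lambda_1h+6s\leq\Lambda_1(1+\beta)h$ of $\sigma$. Thus $(1+\beta)h$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $\eta$ from Proposition \ref{prop:tori} and $\theta_1=\theta_1(\eta)$ from Proposition \ref{prop:levels}. Suppose first that $\VM<\theta_1$ and $r$ is large. Proposition \ref{prop:levels}, applied at the levels $t-\eta\kappa(r)$ and $t$, excludes the second alternative of Proposition \ref{prop:tori}. Summing over dyadic radii, we see that the non-spherical levels above $m(r)$ have measure at most $C/r$. If $\VM\geq\theta_1$, the same bound holds because $T-m(r)\leq C\sum_{j\geq0}\kappa(2^jr)\leq C/r$.

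By \eqref{eq:GB} and $R\geq0$, the quantity $|\int_{\Sigma_t}R-8\pi|$ is at most $2\mathcal E(t)$ on regular spherical levels, and at most $8\pi+2\mathcal E(t)$ on the other regular levels. Lemma \ref{lem:energy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Liu's theorem \cite{Liu}, either $M$ is diffeomorphic to $\R^3$, or its universal cover is a Riemannian product $N^2\times\R$.

\emph{Case 1: $M\cong\R^3$.} If $M$ is parabolic, then $\VM=0$ and
\[
\int_{b\leq r}R|\nabla b|-8\pi r=\int_0^r\Big(\int_{\Sigma_t}R-8\pi\Big)dt .
\]
This converges by Theorem \ref{thm:rate}.

Suppose that $M$ is non-parabolic and $\VM=0$. For $t=m(r)$ we have $|t|\geq c\kappa(r)$, and $r\kappa(r)\to\infty$. So Theorem \ref{thm:rate} gives $\int_t^0|\int_{\Sigma_{t'}}R-8\pi|\,dt'=o(|t|)$ as $t\to0^-$. Since $b=-1/u$, we obtain
\[
\int_r^{2r}\Big|\int_{b=s}R-8\pi\Big|\,ds=o(r).
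\]
Dyadic summation and the coarea formula give the limit $8\pi$.

The case $\VM>0$ is \cite[Theorem 1.5]{CXZ}, and we recall the short argument. Let $\Pi_0$ be the trace-free part of $\Pi$. By \cite[Lemma 3.1 and Proposition 3.2]{Xu}, $s^{-2}\int_{b=s}|\nabla b|^2\to4\pi\VM$ and
\[
\int_{b\leq r}|\nabla b|\Big[Rc(\nu,\nu)+|\Pi_0|^2+\big(H-2|\nabla b|/b\big)^2\Big]=o(r).
\]
Then \eqref{eq:Gauss} gives $\int_0^r|\int_{b=s}R-4\pi\chi(\{b=s\})+8\pi\VM|\,ds=o(r)$. On a non-spherical level the integrand is at least $8\pi\VM$. So these levels have density zero, and the limit is $8\pi[1-\VM]$.

\emph{Case 2: $M\not\cong\R^3$.} In each of the three possibilities below, the volume growth is at most quadratic, so $M$ is parabolic and $\VM=0$.

If $M$ is flat, then $R=0$. Its soul is a closed flat manifold of positive dimension, so $\chi(M)=0$.

Suppose that $N$ is a non-flat plane. Deck transformations preserve the splitting. Since $0<\int_NK\leq2\pi$, the isometry group of $N$ is compact, and so it fixes a point $o$. The deck group acts freely and properly on $\{o\}\times\R$, hence acts there by translations and is infinite cyclic. Therefore $\chi(M)=0$ and $\int_MR<\infty$. By Lemma \ref{lem:green} and the Calabi--Yau linear volume bound, $|\nabla u|$ is bounded outside $B_1$. Thus $\int_MR|\nabla b|<\infty$, as required.

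Finally, suppose that $N$ is a sphere. Outside a compact set, $M$ is a product $Y\times[0,\infty)$, where the closed surface $Y$ has one or two components and $\chi(Y)=2\chi(M)$. On each end, separation of variables gives $u=as+a'+O(e^{-ks})$, together with the corresponding gradient estimate, where $s$ is the axial coordinate and $a,k>0$. It follows that $\int_{0<u\leq r}R|\nabla u|-4\pi\chi(Y)r$ converges.
\end{proof}

\section{The critical weight in higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:high}]
\emph{The upper bound.} Hu, Huang and Liu \cite[Theorem A and Section 1.2]{HHL} proved that, on a complete manifold with $Rc\geq0$,
\[
r^{2-n}\int_{B_{r/2}}R\leq C\,\frac{1-\Theta(r)}{\Theta(r)},\qquad\Theta(r)=\frac{|B_r|}{\omega_nr^n}.
\]
For $j\in\Z$ let $r_j=2^j$, $\kappa_j=\kappa(r_j)$ and $g_j=-m(r_j)$. Lemma \ref{lem:green} gives $g_j-g_{j+1}\asymp\kappa_j\leq Cg_{j+1}$. On $A_{r_j}$ it gives $b^{2-n}=(n-2)|u|\asymp g_j$ and $|\nabla b|\leq Cg_j^{-(n-1)/(n-2)}\kappa_j/r_j$. Since $\int_{A_{r_j}}R\leq C[1-\VM]r_j^{2n-4}\kappa_j$, we obtain
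\[
\int_{A_{r_j}}R|\nabla b|^{2n-4}\leq C[1-\VM]\frac{\kappa_j^{2n-3}}{g_j^{2n-2}}\leq C[1-\VM]\Big(\frac1{g_{j+1}}-\frac1{g_j}\Big).
\]
Sum up to the last index $j$ for which $A_{r_j}$ meets $\{b\leq r\}$. For this index $1/g_{j+1}\leq Cr^{n-2}$, and the bound follows.

\emph{The cross-sections of the example.} Write points of $S^3$ as $(\sqrt xe^{i\phi},\sqrt{1-x}\,e^{i\psi})$. For $a\geq0$, set
\[
Q(x)=1-x+\log\frac{1+a}{1+ax},\qquad h_a=\frac{dx^2}{4xQ}+\frac{x\,d\phi^2}{Q(0)}+\frac{Q\,d\psi^2}{Q'(1)^2}.
\]
This form of metric, with a different profile, appears in \cite[Section 3]{XuC}. The constants $Q(0)$ and $Q'(1)$ make $h_a$ smooth at $x=0$ and $x=1$, and $h_0$ is the unit round metric. The Ricci eigenvalues are
\[
-2Q'=2+\frac{2a}{1+ax}\quad\text{(once)},\qquad-2(xQ')'=2+\frac{2a}{(1+ax)^2}\quad\text{(twice)}.
\]
The volume form is that of $h_0$ multiplied by the constant
\[
\vartheta(a)=\big(1+\log(1+a)\big)^{-1/2}\Big(1+\frac a{1+a}\Big)^{-1}.
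\]
Thus $\vartheta\to0$ and $\ell=-\vartheta'/\vartheta>0$. The mean scalar curvature of $h_a$ is at least $6+2\log(1+a)\geq\vartheta^{-2}/2$.

\emph{The metric.} We vary the cross-section slowly, as in \cite{CN}. Let $g_4=dr^2+\frac14r^2h_{a(s)}$, where $s=\log r$, and use dots for $s$-derivatives. Assume that $0\leq\dot a\leq1$. The shape operator of the slices is $r^{-1}(I+P)$, where $P=\frac12h^{-1}\dot h$ and $\operatorname{tr}P=-\ell\dot a$. For a unit vector $X$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
\begin{align*}
r^2Rc(\partial_r,\partial_r)&=\ell(a)(\dot a+\ddot a)+O(\dot a^2),\\
r^2Rc(\partial_r,X)&=O(\dot a),\\
r^2Rc(X,X)&=Rc_{h_a/4}(rX,rX)-2+O(\dot a+|\ddot a|).
\end{align*}
The implied constants are locally bounded functions of $a$, and $Rc_{h_a/4}(rX,rX)\geq8$. So there is a continuous decreasing function $\epsilon(a)\in(0,1/2)$ such that the conditions
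\[
0\leq\dot a\leq\epsilon(a),\qquad-\dot a/2\leq\ddot a\leq2\epsilon(a)
\]
imply $Rc\geq0$, $r^2R\geq R_{h_a}$ and $\ell\dot a\leq1$.

Choose a smooth $F>0$ with $F+|F'|\leq\epsilon$. Choose a smooth $\zeta$ which equals $0$ for $s\leq0$ and $1$ for $s\geq2$, with $0\leq\zeta'\leq1$. The solution of $\dot a=\zeta(s)F(a)$, $a(0)=0$, satisfies the conditions above and tends to infinity. For $r\leq1$ the metric is a round cone, and we smooth its vertex with a concave warping function. Let $M=(\R^4,g_4)\times\R^{n-4}$, let $z$ be the Euclidean coordinate, and let $p$ be the origin.

\emph{The integral.} From now on regard $\vartheta$ as a function of $r$, and allow constants to depend on the example. The function $\vartheta$ is non-increasing and $r\vartheta$ is non-decreasing. Hence $|B_L|\asymp\vartheta(L)L^n\geq cL^{n-1}$ for large $L$, and $M$ is non-parabolic \cite{LY}. By Lemma \ref{lem:green}, on $A_L$ we have $|u|\asymp\sum_{j\geq0}\kappa(2^jL)\asymp\kappa(L)$, and so $b\asymp\vartheta(L)^{1/(n-2)}L$.

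On functions of $(r,z)$, the Laplacian agrees with that of the metric whose slices are round and have the same volumes. So the Dirichlet Green functions of the balls $B_L$ with pole $p$, and therefore $u$, depend only on $(r,z)$.

The flux identity gives $\int_{A_L}|\nabla u|\geq cL$, while $|\nabla u|\leq CL/|B_L|$ on $A_L$. Consequently $|\nabla b|\asymp\vartheta(L)^{1/(n-2)}$ on a union of $S^3$-slices in $A_L$ of volume at least $c|B_L|$. The part of $A_L$ where $r\leq\delta L$ has volume at most $C\delta^3|B_L|$, so we may discard it for a small fixed $\delta$. On the remaining slices the mean of $R$ is at least $c\vartheta(L)^{-2}L^{-2}$.

Let $t=C\vartheta(L)^{1/(n-2)}L$, with $C$ so large that $A_L\subset\{b\leq t\}$. Then
\[
t^{2-n}\int_{b\leq t}R|\nabla b|^\alpha\geq c\,\vartheta(L)^{\frac\alpha{n-2}-2}.
\]
Every large $t$ arises in this way, and the right side tends to infinity when $\alpha<2n-4$.
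\end{proof}

\end{document}
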